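\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A One-Line Rule and a One-Page Proof\\ for Online Bipartite Matching with Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuo (2024) gave a deterministic $O(\sqrt m\log^2 m)$-competitive algorithm for minimum-cost
bipartite matching with delays on a line. He recently showed that the same algorithm is
$(24+18\ln m)$-competitive in every metric space. We obtain both bounds by a simpler algorithm
with a simpler proof. The algorithm matches two items as soon as their combined waiting time
reaches their distance plus the amount by which they raise the offline optimum of the items
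already matched. It has no parameter, auxiliary matching or dual variables. A self-contained
one-page proof shows that it is $(5+4\ln m)$-competitive in every metric space. The same rule
and proof cover the non-bipartite problem.
\end{abstract}

\section{Introduction}

\paragraph{The problem.}
In \emph{minimum-cost bipartite perfect matching with delays} (MBPMD), $m$ requests and $m$
servers, together called \emph{items}, arrive over time in a metric space with distance $d$.
Item $x$ is revealed at its arrival time $a(x)$, and from then until it is matched it is
\emph{waiting}. At any time $t$, an algorithm may irrevocably match a waiting request $r$ to a
waiting server $s$ at cost
\[
  d(r,s)+(t-a(r))+(t-a(s)).
\]
All items must eventually be matched. We write $\ALG$ for the total cost of the online
algorithm and $\OPT$ for the optimal offline cost.

\paragraph{Previous results.}
Matching with delays was introduced, in its non-bipartite form, by Emek, Kutten and
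Wattenhofer~\cite{EKW}. For MBPMD on an $n$-point metric known in advance, there are randomized
$O(\log n)$-competitive algorithms~\cite{ACK,Ash}. Every algorithm has ratio
$\Omega(\sqrt{\log m/\log\log m})$, even on a line~\cite{Ash}. For deterministic algorithms in
general metrics, Bienkowski, Kraska, Liu and Schmidt obtained $O(m)$~\cite{BKLS}, and Azar and
Jacob-Fanani obtained $O(m^{0.59})$~\cite{AJ}. Kuo then proved the following.

\begin{theorem}[{\cite[Theorem 1.1]{Kuo24}}]\label{thm:line}
There is a deterministic $O(\sqrt m\log^2 m)$-competitive algorithm for MBPMD on a line.
\end{theorem}

His algorithm, VRM, adapts Raghvendra's robust matching algorithm~\cite{Rag}. The proof uses
moving virtual servers, dual variables, a monotonicity lemma for augmenting paths, and the
geometric covering argument of Nayyar and Raghvendra~\cite{NR}. In November 2026,
Kuo~\cite{Kuo26} gave a much shorter analysis, which shows that VRM is
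$(24+18\ln m)$-competitive in every metric space. To our knowledge, this is both the best
previous bound and the simplest previous proof of Theorem~\ref{thm:line}.

For the non-bipartite problem with $2m$ items, Dufay and Wattenhofer obtained a deterministic
ratio of $O(\log^5 m)$~\cite{DW}. This was improved to $O(\log m)$ by Ahmadian, Chawla, Kumar,
Purohit and Zhang~\cite{Ahm}, and independently to $28+24\ln m$ in~\cite{Kuo26}.

\paragraph{Our algorithm and result.}
For a set $Y$ with equally many requests and servers, let $\opt(Y)$ be the optimal offline cost
of the instance consisting of $Y$ alone, with the original arrival times. Thus
$\opt(\emptyset)=0$, and $\opt$ of the whole input is $\OPT$.

\begin{quote}
\textbf{Algorithm.} Let $X$ be the set of items matched so far. Match a waiting request $r$ to
a waiting server $s$ as soon as the current time $t$ satisfies
\begin{equation}\label{eq:rule}
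  (t-a(r))+(t-a(s))\;\ge\; d(r,s)+\opt(X\cup\{r,s\})-\opt(X).
\end{equation}
\end{quote}

At each moment, new arrivals are admitted first. Pairs satisfying~\eqref{eq:rule} are then
matched one at a time, with any fixed tie-breaking and with $X$ updated after each match, until
no such pair remains. The rule involves only items that have arrived, so the algorithm is
online. It needs no advance knowledge of $m$ or of the metric.

Between arrivals and matches, the right side of~\eqref{eq:rule} is constant and the left side
grows at rate~$2$, so the next matching time is well defined. After the last arrival, equally
many requests and servers are waiting, so every item is eventually matched.

\begin{theorem}\label{thm:main}
In every metric space and on every input, the algorithm satisfies
$\ALG\le(5+4\ln m)\,\OPT$.
\end{theorem}

Theorem~\ref{thm:line} follows by taking the metric to be the line. The order $O(\log m)$ is
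due to~\cite{Kuo26}. What is new here is the algorithm, the shorter proof it allows, and the
smaller constants. Section~\ref{sec:compare} says which parts of the argument of~\cite{Kuo26}
disappear and which part we keep. The proof below uses no outside result.

\section{Proof of Theorem~\ref{thm:main}}

Let $D(x,y)=d(x,y)+|a(x)-a(y)|$, which satisfies the triangle inequality. For a set $F$ of
pairs, let $D(F)=\sum_{e\in F}D(e)$. Offline, a pair $e=xy$ is best matched at time
$t_e=\max\{a(x),a(y)\}$, when it costs $D(e)$. Hence $\opt(Y)$ is the least $D$-weight of a
perfect matching between the requests and the servers of $Y$. Fix an optimal solution $M^*$ of
the whole input, which matches each $e\in M^*$ at time $t_e$.

Define the \emph{lag} $k(t)$ as the number of pairs matched by the optimum up to and including
time $t$, minus the corresponding number for the algorithm. The lag may be negative.

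\paragraph{Step 1: the cost is controlled by the lag.}
Let $W$ and $W^*\le\OPT$ be the total waiting times of the algorithm and of the optimum.
Sum~\eqref{eq:rule} over the algorithm's $m$ matches. The $\opt$ terms telescope, giving
\[
  W\;\ge\;(\ALG-W)+\OPT .
\]
At time $t$ the algorithm has exactly $2k(t)$ more waiting items than the optimum, so
$W=W^*+2\int k(t)\,dt$. Therefore
\begin{equation}\label{eq:cost}
  \ALG\;\le\;2W-\OPT\;\le\;\OPT+4\int k(t)\,dt .
\end{equation}

\paragraph{Step 2: each unit of lag gives a path of recent items.}
Fix a time $t$, and consider the state after all matches at time $t$. Let $M$ be a perfect
matching of $X$ with $D(M)=\opt(X)$, and let $M^*_t=\{e\in M^*:t_e\le t\}$. The components of
the symmetric difference $M\sd M^*_t$ are alternating paths and cycles. Since
$|M^*_t|-|M|=k(t)$, at least $k(t)$ of them are paths that begin and end with an edge of
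$M^*_t$.

Let $P$ be such a path, and put $L=D(P\cap M^*_t)$ and $K=D(P\cap M)$. As $P$ has an odd number
of edges, its ends are a request $r$ and a server $s$. Both are covered by $M^*_t$ and not by
$M$, so both are waiting, and~\eqref{eq:rule} fails for them. Moreover, $M\sd P$ is a perfect
matching of $X\cup\{r,s\}$ of weight $\opt(X)+L-K$. Hence
\[
  2t-a(r)-a(s)\;<\;d(r,s)+L-K .
\]
For any item $x$ on $P$, the triangle inequalities for $d$ and $D$ give
\[
  d(r,s)+a(r)+a(s)-2a(x)\;\le\;D(r,x)+D(x,s)\;\le\;L+K .
\]
Adding the two displays gives $t-a(x)<L$. In particular,
\begin{equation}\label{eq:recent}
  0\;\le\;t-t_e\;<\;L\;\le\;\OPT\qquad\text{for every } e\in P\cap M^*_t .
\end{equation}

\paragraph{Step 3: counting the paths.}
For $e\in M^*$, define
\[
  h_e(\tau)=
  \begin{cases}
    1          & \text{if } 0\le\tau<\OPT/m,\\
    D(e)/\tau  & \text{if } \OPT/m\le\tau<\OPT,\\
    0          & \text{otherwise,}
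  \end{cases}
  \qquad\text{so that}\qquad
  \int h_e(\tau)\,d\tau=\frac{\OPT}{m}+D(e)\ln m .
\]
By~\eqref{eq:recent} and $D(e)\le L$, each $e\in P\cap M^*_t$ satisfies
$h_e(t-t_e)\ge D(e)/L$. These lower bounds sum to $1$ over $P\cap M^*_t$. There are at least
$k(t)$ such paths $P$ and they are disjoint, so
\[
  k(t)\;\le\;\sum_{e\in M^*}h_e(t-t_e).
\]
Integrating over $t$, and using $|M^*|=m$ and $D(M^*)=\OPT$, we get
$\int k(t)\,dt\le(1+\ln m)\OPT$. With~\eqref{eq:cost}, this gives
$\ALG\le(5+4\ln m)\OPT$. \qed

\section{Discussion}\label{sec:compare}

\paragraph{Comparison with the simplest previous proof.}
The proof in~\cite{Kuo26} has four parts. Three of them are not needed here.
\begin{enumerate}
\item \emph{The auxiliary matching} \cite[Section~3]{Kuo26}. Besides its output, VRM maintains
a second matching. It updates that matching along shortest paths in a directed graph with
weights $\gamma D$ and $-D$, where $\gamma>1$ is a parameter. A lemma, proved there in an
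appendix, shows that this graph never has a negative cycle. Our rule depends on past decisions
only through the set $X$. The matching $M$ in Step~2 is chosen afresh at each time, so there is
no invariant to maintain.

\item \emph{The amortization} \cite[Section~4.1]{Kuo26}. The net costs of VRM's augmenting
paths are converted into path lengths, and these into the costs of the output pairs.
Rule~\eqref{eq:rule} is stated in terms of the distance and waiting time actually paid, so we
only add it up.

\item \emph{The charging scheme for future servers} \cite[Sections~4.2--4.3]{Kuo26}. That
analysis follows an alternating path from every waiting request, and needs a second charging
scheme for paths that end at a server yet to arrive. We bound only the lag behind the optimum.
Every item in Step~2 has therefore arrived, and there is a single case.
\end{enumerate}
The fourth part \cite[Section~4.4]{Kuo26} is the one we keep, and we credit it to that paper.
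It bounds the ages of the items on an alternating path by a multiple of the weight of the
path's optimal edges, and spreads one unit over these edges in proportion to their weights. For
our rule, the age bound~\eqref{eq:recent} is the sum of two inequalities, in which $K$ and
$d(r,s)$ cancel exactly.

\paragraph{Other sources.}
Without the two $\opt$ terms, \eqref{eq:rule} is the natural greedy rule, whose ratio is
polynomial on the instances of Reingold and Tarjan~\cite{RT}. The added terms come from the
work function algorithm for online matching without delays, studied by Koutsoupias and
Nanavati~\cite{KN}. That algorithm gives a new request $r$ the free server $s$ minimizing
$d(r,s)+\opt(X\cup\{r,s\})$. The time-augmented distance $D$ is from~\cite{BKS,AJ}. The count
of disjoint augmenting paths in Step~2 is the classical one of Hopcroft and Karp~\cite{HK}.

\paragraph{The non-bipartite problem.}
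Suppose that $2m$ items arrive and any two may be matched. Define $\opt$ on sets of even size,
and apply~\eqref{eq:rule} to every pair of waiting items. We used the two types only to check
termination and to check that the ends of $P$ may be matched to each other. Termination still
holds, because an even number of items is waiting after the last arrival, and the second check
is now vacuous. So the same proof gives the ratio $5+4\ln m$ for this problem.

\paragraph{Running time.}
There are $2m$ arrivals and $m$ matches. After each of them, the right sides
of~\eqref{eq:rule} are found by $O(m^2)$ minimum-weight perfect matching computations. The
algorithm therefore runs in polynomial time.

\end{document}
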